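\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\def\dd{\hbox{-}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{A short proof that (theta, pyramid, prism, turtle)-free graphs\\ have few minimal separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrishami, Chudnovsky, Dibek, Thomass\'e, Trotignon, and Vu\v{s}kovi\'c proved that an $n$-vertex graph with no induced theta, pyramid, prism, or turtle has at most $n^{18}$ minimal separators. We give a short, self-contained proof of their theorem, with the bound $n^4$. Each minimal separator receives a label made of at most three vertices, and the separators sharing a label are the neighborhoods of the members of a laminar family. The new bound also improves the $\mathcal{O}(n^8)$ bound known for (pyramid, even hole)-free graphs.
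\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. Given a graph $G$ and a set $C \subseteq V(G)$, a component $D$ of $G \setminus C$ is \emph{full} for $C$ if $N(D) = C$. When at least two components are full, $C$ is called a \emph{minimal separator} of $G$.

Bounds on the number of minimal separators lead directly to algorithms. By the theory of potential maximal cliques of Bouchitt\'e and Todinca \cite{BT1,BT2}, as extended by Fomin, Todinca, and Villanger \cite{FTV}, problems such as \textsc{maximum weight independent set} (\textsc{MWIS}) and \textsc{feedback vertex set} can be solved in time polynomial in the number of vertices and the number of minimal separators. The class studied here is defined by four kinds of graphs. (Throughout, paths are induced, and a \emph{hole} is an induced cycle on at least four vertices.)
\begin{itemize}
\itemsep-0.2em
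\item A \emph{theta} is formed by three paths with the same two ends and no other common vertices, such that any two of them induce a hole.
\item A \emph{pyramid} is formed by a triangle $b_1b_2b_3$, a further vertex $a$, and three paths, from $a$ to $b_1$, $b_2$, and $b_3$, that pairwise share only $a$, such that any two of them induce a hole.
\item A \emph{prism} is formed by two disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$ and three disjoint paths, the $i$th from $a_i$ to $b_i$, such that any two of them induce a hole.
\item A \emph{turtle} is formed by a hole whose vertex set is partitioned into two paths $H_1, H_2$, and two adjacent vertices $x_1, x_2$ outside the hole, such that each $x_i$ has at least three neighbors in $H_i$ and none in $H_{3-i}$.
\end{itemize}

We write $\C$ for the class of graphs in which no induced subgraph is a theta, pyramid, prism, or turtle. Chudnovsky, Thomass\'e, Trotignon, and Vu\v{s}kovi\'c \cite{CTTV} conjectured that the number of minimal separators is polynomially bounded in $\C$. The conjecture was settled in \cite{ACDTTV}, where it is shown that an $n$-vertex graph in $\C$ has at most $n^{18}$ minimal separators and that they can be constructed in polynomial time. We reprove this theorem in the following stronger form.

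\begin{theorem}\label{thm:main}
A graph $G \in \C$ with $n$ vertices has at most $n^4$ minimal separators, and the set of all of them can be constructed in time $\mathcal{O}(n^7)$.
\end{theorem}

A hole on $n$ vertices has $n(n-3)/2$ minimal separators, so the best possible exponent lies between $2$ and $4$. Substituting Theorem \ref{thm:main} into the running time analysis in \cite[Section 1]{ACDTTV} lowers the bound for \textsc{MWIS} in $\C$ from $\mathcal{O}(n^{44})$ to $\mathcal{O}(n^{16})$. Since thetas, prisms, and turtles all have holes of even length (see \cite{CTTV}), we also obtain the following improvement of the $\mathcal{O}(n^8)$ bound from \cite{CTTV}.

\begin{corollary}
A (pyramid, even hole)-free graph with $n$ vertices has at most $n^4$ minimal separators.
\end{corollary}

The proof in \cite{ACDTTV} classifies the ways in which two vertices can attach to a hole, derives a star cutset theorem, and then rebuilds each separator from an extremal hole and eighteen guessed vertices. More general criteria for having few minimal separators were found later by Gartland and Lokshtanov \cite{GL} and by Gajarsk\'y et al.\ \cite{GJLNPRS}. They require that a certain ladder be excluded as an induced minor, and, as remarked in \cite{GL}, they are incomparable with the result of \cite{ACDTTV}.

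Our proof does not rebuild a separator; it compares two of them. We show that every minimal separator is dominated by a path in one full component, and we label the separator by at most three vertices at one end of this path. If two separators have the same label, then their other full components are nested or anticomplete. This leaves room for only $n$ separators per label.

The new ingredients are this labeling and Theorem \ref{thm:pairs}, which makes the comparison possible. The rest has precedents. Lemma \ref{lem:hole} is a reformulation of \cite[Lemma 2.9]{ACDTTV}, and we prove it directly from the definitions. Lemma \ref{lem:path} examines a longest path in a minimal connected dominating set, as Abrishami et al.\ do for a different class in \cite[Lemma 3.2]{ACPRS}; paths that dominate parts of a separator are also used in \cite{GL}. The device of deleting a vertex from such a dominating set and moving its private neighbor to the opposite side, which we use in Lemma \ref{lem:label}, appears in \cite{GJLNPRS}. Lemma \ref{lem:laminar} is folklore. The only result that we use without proof is the general listing algorithm of \cite{BBC}, and it plays no part in the bound $n^4$.

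Section \ref{sec:pairs} contains the theorem on anticomplete pairs. Section \ref{sec:structure} defines the labels and compares separators with equal labels. Section \ref{sec:counting} does the counting and completes the proof of Theorem \ref{thm:main}.

\subsection*{Definitions}

We do not distinguish between a set of vertices and the subgraph it induces. For $X \subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X] = X \cup N(X)$. The set of neighbors of a vertex $v$ in $X$ is $N_X(v)$. We say that $X$ \emph{dominates} $Y$ if $Y \subseteq N(X)$, and that $X$ is \emph{anticomplete} to $Y$ if $Y \cap N[X] = \emptyset$. Thus anticomplete sets are disjoint and have no edges between them. Connected sets are non-empty by convention.

The notation $p_1 \dd \cdots \dd p_k$ lists the vertices of a path in order; we allow $k=1$. Deleting the ends of a path $P$ leaves its \emph{interior} $P^*$. A path is \emph{through} $X$ if its interior is contained in $X$. If $X$ is connected and $u, v$ are distinct vertices of $N(X)$, then there is a path from $u$ to $v$ through $X$ (the edge $uv$, when $u$ and $v$ are adjacent).

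\section{Anticomplete pairs in (theta, pyramid, prism, turtle)-free graphs}\label{sec:pairs}

Pyramids, prisms, and turtles enter the proof only through the following lemma.

\begin{lemma}\label{lem:hole}
Let $G \in \C$, and let $H$ be a hole of $G$ whose vertex set is partitioned into two paths $H_1$ and $H_2$. Let $Z$ be a connected set that meets both $N[H_1]$ and $N[H_2]$, but not $N[H_1] \cap N[H_2]$. Then some vertex of $Z \setminus H$ has exactly one neighbor in $H$, and that neighbor is an end of $H_1$.
\end{lemma}

\begin{proof}
Let $Q = x_1 \dd \cdots \dd x_2$ be a shortest path in $Z$ with $x_1 \in N[H_1]$ and $x_2 \in N[H_2]$. Then $x_1 \neq x_2$, and $Q \cap N[H_i] = \{x_i\}$ for $i = 1,2$. Also $x_i \notin H_i$, as otherwise the neighbor of $x_i$ in $Q$ would be in $N[H_i]$. Hence $Q$ is disjoint from $H$, its interior is anticomplete to $H$, and $\emptyset \neq N_H(x_i) \subseteq H_i$. Let $I_i$ be the shortest subpath of $H_i$ that contains $N_H(x_i)$.

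If $I_1$ and $I_2$ are single vertices and are adjacent, then $x_1$ is the required vertex. We suppose that this is not the case and derive a contradiction.

Assume first that $|I_1|, |I_2| \geq 3$ and that $x_1$ is adjacent to $x_2$. Since $H \cup \{x_i\}$ is not a theta, each $x_i$ has at least three neighbors in $H$. But then $H \cup \{x_1, x_2\}$ is a turtle. So we may exclude this case too.

Removing the edges and interior vertices of $I_1$ and $I_2$ from the cycle $H$ leaves the union of two paths $S = s_1 \dd \cdots \dd s_2$ and $T = t_1 \dd \cdots \dd t_2$, where $s_i$ and $t_i$ are the ends of $I_i$. For $i = 1,2$, do the following.
\begin{itemize}
\itemsep-0.2em
\item If $|I_i| = 1$, let $K_i = \{s_i\} = \{t_i\}$, and extend $Q$ by the edge $x_is_i$.
\item If $|I_i| = 2$, let $K_i$ be the triangle $\{x_i, s_i, t_i\}$.
\item If $|I_i| \geq 3$, let $K_i = \{x_i\}$, extend $S$ by the edge $s_ix_i$, and extend $T$ by the edge $t_ix_i$.
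\end{itemize}
Having excluded the two cases above, we know that $K_1$ and $K_2$ are not two adjacent single vertices. Now $Q$, $S$, $T$ are paths from $K_1$ to $K_2$. If $K_i$ is a single vertex, it is an end of all three, and if $K_i$ is a triangle, they end at its three vertices. The paths are otherwise disjoint, and any two of them induce a hole. So they form a theta, a pyramid, or a prism, according as none, one, or both of $K_1, K_2$ are triangles. This contradicts $G \in \C$.
\end{proof}

Let $a \dd c \dd b$ be a path in $G$. An \emph{$(a,c,b)$-pair} is a pair $(A,B)$ of connected subsets of $V(G) \setminus \{c\}$ such that $A$ is anticomplete to $B$, $N_A(c) = \{a\}$, and $N_B(c) = \{b\}$. The next theorem is the heart of the proof.

\begin{theorem}\label{thm:pairs}
Let $G \in \C$, and let $(A,B)$ and $(A',B')$ be $(a,c,b)$-pairs in $G$. Then $A$ is anticomplete to $B'$, or $A'$ is anticomplete to $B$.
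\end{theorem}

\begin{proof}
Suppose that neither holds. Let $P = a \dd \cdots \dd u$ be a shortest path in $A$ from $a$ to $N[B']$, and let $Q = b \dd \cdots \dd v$ be a shortest path in $B$ from $b$ to $N[A']$. Since $a \in A'$ and $b \in B'$, we have $u \neq a$ and $v \neq b$. Since $(A,B)$ is an $(a,c,b)$-pair,
\[
W = u \dd P \dd a \dd c \dd b \dd Q \dd v
\]
is a path, and $u, c, v$ are pairwise non-adjacent. Put
\[
X = A' \cup (P \setminus \{u\}) \qquad \text{and} \qquad Y = B' \cup (Q \setminus \{v\}).
\]

\noindent \emph{(1) $(X,Y)$ is an $(a,c,b)$-pair, and $u, v \in N(X) \cap N(Y)$.}

Both sets are connected and avoid $c$, and $N_X(c) = \{a\}$ and $N_Y(c) = \{b\}$. We know that $A'$ is anticomplete to $B'$ and that $P$ is anticomplete to $Q$. By the choice of the two paths, $P \setminus \{u\}$ is anticomplete to $B'$, and $Q \setminus \{v\}$ is anticomplete to $A'$. So $X$ is anticomplete to $Y$. The vertex $u$ has a neighbor in $P \setminus \{u\}$ and lies in $N[B']$, so $u \in N[X] \cap N[Y]$. As $X$ and $Y$ are anticomplete, $u$ belongs to neither of them. The same argument applies to $v$, and (1) follows.

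\medskip

\noindent \emph{(2) There is a path from $u$ to $v$ through $Y$ whose interior is anticomplete to $W^*$.}

Let $H_1$ be the subpath of $W$ from $c$ to $v$, and let $H_2$ be the interior of a path from $c$ to $v$ through $X$. Then $H_1^* \subseteq Y$ and $a \in H_2 \subseteq X$, so $H = H_1 \cup H_2$ is a hole by (1). Since $W$ is a path, $P \setminus \{a\}$ is anticomplete to $H_1$.

The set $Y \cup \{u\}$ is connected and contains $b \in H_1$. Let $T = u \dd \cdots \dd y$ be a shortest path in this set from $u$ to $N[H_1]$. Since $u \notin N[H_1]$, we have $y \in Y$, and therefore $y \notin N[H_2]$. Consider the connected set $Z = (P \setminus \{a\}) \cup T$. Its only vertex in $N[H_1]$ is $y$, and it meets $N[H_2]$ because it contains a neighbor of $a$. So Lemma \ref{lem:hole} applies, and the vertex it provides must be $y$. That is, $y \notin H$, and $N_H(y)$ is $\{c\}$ or $\{v\}$. The only neighbor of $c$ in $Y$ is $b$, and $b \in H$; hence $N_H(y) = \{v\}$.

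It follows that $u \dd T \dd y \dd v$ is a path through $Y$ whose interior is anticomplete to $H_1 \setminus \{v\}$. By (1), this interior is also anticomplete to $P \setminus \{u\} \subseteq X$. These two sets make up $W^*$, so (2) holds.

\medskip

Exchanging the roles of the two sides in (2), we obtain a path from $u$ to $v$ through $X$ whose interior is anticomplete to $W^*$. Since $X$ is anticomplete to $Y$, these two paths and $W$ form a theta, a contradiction.
\end{proof}

\section{Structure of minimal separators}\label{sec:structure}

We now attach a pair of the above kind to each minimal separator that is not dominated by a single vertex of a full component. The first step is to find a dominating path.

\begin{lemma}\label{lem:path}
Let $C$ be a minimal separator of $G \in \C$, and let $L$ and $R$ be distinct full components for $C$. Then some path $P = p_1 \dd \cdots \dd p_k$ in $L$ dominates $C$, and either $k = 1$ or there is a vertex $p_0 \in C$ with $N_P(p_0) = \{p_1\}$.
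\end{lemma}

\begin{proof}
Choose an inclusion-wise minimal connected set $D \subseteq L$ that dominates $C$; we may assume that $|D| \geq 2$. Let $P = p_1 \dd \cdots \dd p_k$ be a longest path in $D$, so $k \geq 2$. The set $D \setminus \{p_1\}$ is connected, for otherwise $p_1$ has a neighbor in a component of $D \setminus \{p_1\}$ that does not contain $P \setminus \{p_1\}$, and this neighbor extends $P$. By the minimality of $D$, some $c_1 \in C$ satisfies $N_D(c_1) = \{p_1\}$. In the same way, some $c_2 \in C$ satisfies $N_D(c_2) = \{p_k\}$. It suffices to prove that $D = P$, since then we can take $p_0 = c_1$.

Suppose that $D \setminus P$ has a component $F$. Every component of $D \setminus P$ contains a vertex of $N(P)$, so $D \setminus F$ is connected. By the minimality of $D$, some $c_3 \in C$ has a neighbor in $F$ and none in $P$. Let $H_2$ be a path from $c_1$ to $c_2$ through $R$. Then $H = P \cup H_2$ is a hole, and $Z = F \cup \{c_3\} \cup R$ is connected. The set $F$ meets $N[P]$ but not $N[H_2]$, while $\{c_3\} \cup R$ meets $N[H_2]$ but not $N[P]$. By Lemma \ref{lem:hole} with $H_1 = P$, there is a vertex $z \in Z \setminus H$ whose only neighbor in $H$ is an end of $P$. Then $z \in F$, and $P \cup \{z\}$ is a path in $D$ longer than $P$, a contradiction.
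\end{proof}

Let $G \in \C$. For each minimal separator $C$ of $G$, fix two distinct full components $L$ and $R$, and fix $P$ and (if $k \geq 2$) $p_0$ as in Lemma \ref{lem:path}. We call $R$ the \emph{right side} of $C$; it determines $C$, because $C = N(R)$. The \emph{label} of $C$ is $(p_1)$ if $k = 1$, and $(p_0, p_1, p_2)$ if $k \geq 2$.

\begin{lemma}\label{lem:label}
Let $C$ and $C'$ be minimal separators of $G \in \C$ with the same label, and let $R$ and $R'$ be their right sides. Then $R$ and $R'$ are anticomplete, or one of them contains the other.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the paths fixed for $C$ and $C'$. Note that $P$ is anticomplete to $R$, and $P'$ is anticomplete to $R'$. We claim that $P$ is anticomplete to $R'$, or $P'$ is anticomplete to $R$. If the label is $(p_1)$, then $P = P'$ and the claim is clear. If the label is $(p_0,p_1,p_2)$, then
\[
(P \setminus \{p_1\},\ R \cup \{p_0\}) \qquad \text{and} \qquad (P' \setminus \{p_1\},\ R' \cup \{p_0\})
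\]
are $(p_2,p_1,p_0)$-pairs. Since $p_1$ is anticomplete to both $R$ and $R'$, the claim follows from Theorem~\ref{thm:pairs}.

By symmetry, assume that $P$ is anticomplete to $R'$. Then the connected set $R'$ lies in a single component of $G \setminus N[P]$. Moreover, $R$ is a component of $G \setminus N[P]$, because $R$ is connected, $R$ is disjoint from $N[P]$, and $N(R) = C \subseteq N[P]$. Hence $R'$ is contained in $R$ or is anticomplete to $R$.
\end{proof}

\section{Counting minimal separators}\label{sec:counting}

Two facts about arbitrary graphs finish the proof.

\begin{lemma}\label{lem:laminar}
Let $\mathcal{R}$ be a family of connected sets in an $n$-vertex graph, any two of which are anticomplete or comparable by inclusion. Then $|\mathcal{R}| \leq n$.
\end{lemma}

\begin{proof}
Let $R \in \mathcal{R}$. Among the members of $\mathcal{R}$ properly contained in $R$, the maximal ones are pairwise anticomplete, so they do not cover the connected set $R$. Choose $v_R \in R$ outside all of them. If $v_R = v_{R'}$, then $R$ and $R'$ intersect, so one contains the other, and the choice of $v_R$ and $v_{R'}$ forces $R = R'$. Thus the map $R \mapsto v_R$ is injective.
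\end{proof}

\begin{lemma}[Berry, Bordat, and Cogis \cite{BBC}]\label{lem:listing}
There is an algorithm that, given any graph with $n$ vertices and $s$ minimal separators, lists these separators in time $\mathcal{O}(n^3(s+1))$.
\end{lemma}

We can now deduce Theorem \ref{thm:main}, whose statement we repeat.

\begin{theorem}
A graph $G \in \C$ with $n$ vertices has at most $n^4$ minimal separators, and the set of all of them can be constructed in time $\mathcal{O}(n^7)$.
\end{theorem}

\begin{proof}
There are at most $n + n(n-1)(n-2) \leq n^3$ labels. Distinct minimal separators have distinct right sides, so by Lemmas \ref{lem:label} and \ref{lem:laminar}, each label is used by at most $n$ minimal separators. Hence $G$ has at most $n^4$ minimal separators, and Lemma \ref{lem:listing} lists them in time $\mathcal{O}(n^7)$.
\end{proof}

\end{document}
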